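\documentclass[aps,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{$B\to\pi\pi$ semileptonic decays and $|V_{ub}|$:\\ optimal bounds without a model of the $\rho$ line shape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Determinations of $|V_{ub}|$ from $B\to\rho\,l\nu_l$ decays depend on a model of the $\rho$ line shape, and a Breit-Wigner convolution has been reported to move the result by 8\%. We replace the convolution by two-sided inequalities that hold in isospin-symmetric QCD with no such model. They bound the exclusive $\bar B^0\to\pi^+\pi^0l^-\bar\nu_l$ rate, in any region of phase space, in terms of the spectral functions measured in $\tau$ decays and of Euclidean correlators of local currents. They need no finite-volume quantization condition and no partial-wave truncation. They remain valid above the four-pion threshold, and therefore on the $\rho$ peak at the physical pion mass. We prove that they are the best bounds that positivity allows for a given input, and we find their limit as the input grows. For one Euclidean time they have a closed form in terms of two angles, and a rough estimate puts the resulting half-width of the $|V_{ub}|$ interval near 2\%. A second inequality uses the measured dipion spectrum, so that only a three-point function is needed precisely. The correlators have yet to be computed, and we give no new central value of $|V_{ub}|$.
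\end{abstract}
\maketitle

\section{Introduction}

The modulus of $V_{ub}$ fixes one side of the unitarity triangle, and its measurements do not agree. The $B\to\pi$ semileptonic decay gives $|V_{ub}|=(3.61\pm0.16)\times10^{-3}$~\cite{flag}, while inclusive decays give $(4.19\pm0.17)\times10^{-3}$~\cite{hflav}. The $B\to\rho$ decay, with the light cone sum rule (LCSR) form factors of Ref.~\cite{bsz}, lies below both. An average of the BaBar and Belle spectra yields $(2.96\pm0.29)\times10^{-3}$~\cite{bpr}, and Belle II finds $(3.19\pm0.12\pm0.17\pm0.26)\times10^{-3}$~\cite{belle2}. In this mode the detector records a pair of pions, and the share assigned to the $\rho$ depends on a model. In the tagged analysis of Ref.~\cite{belle2tag}, the model of nonresonant pairs causes errors of 14\% and 27\% on the two branching fractions.

Albertus, Hern\'andez and Nieves~\cite{ahn} wrote the four-body width as a convolution of an off-shell $B\to\rho$ width with a Breit-Wigner distribution. This raised their result from $(2.87\pm0.13)\times10^{-3}$ to $(3.12\pm0.13)\times10^{-3}$. More general treatments are now available. The parametrization of Ref.~\cite{hkt}, which builds on Ref.~\cite{kang}, describes the whole spectrum with $\pi\pi$ phase shifts and coefficients fitted to data. Sum rules with $B$-meson distribution amplitudes constrain an integral of the $B\to\pi\pi$ form factors. Combined with resonance models, they give corrections of up to 20\%~\cite{ckv,dkv}. Two-pion distribution amplitudes are used in Refs.~\cite{cheng,pqcd}, and the latter obtains $(3.88\pm0.34\pm0.23)\times10^{-3}$.

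The only treatment from first principles is the lattice calculation of Ref.~\cite{leskovec}, at $m_\pi\approx320$~MeV. It relies on the two-particle finite-volume formalism~\cite{ll,bhw}, with higher partial waves neglected and a fitted form for the dependence on the dipion mass. That formalism holds below the four-pion threshold, which at the physical pion mass is at 0.56~GeV, well below the $\rho$. The neglected effects are believed to be small. To our knowledge, however, none of these approaches bounds the error made in its treatment of the resonance.

In this work we derive such bounds, for the rate that is actually observed. We use the fact that the vector current creates the same hadronic states as the weak decay, and that its spectral function is known channel by channel. A correlator of the two currents then limits the share of the $B$ decay that can go into channels other than $\pi\pi$. The main result is Eq.~(\ref{eq:main}), with the closed form in Eq.~(\ref{eq:angle}).

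Several ingredients come from earlier work. The mixed spectral density of the two currents, and its expression through the pion form factor, were used by Cheng, Khodjamirian and Virto~\cite{ckv}. Four-point functions were introduced for inclusive decays in Refs.~\cite{hashimoto,gh}. Optimal bounds on smeared spectral densities from positivity and convex duality are due to Lawrence~\cite{lawrence}, and were developed further, also for matrices, in Refs.~\cite{ajo,bootstrap,mt}. Those bounds concern sums over all the states of a given energy and do not separate one channel. Measured inelastic cross sections were used in Ref.~\cite{el} to limit the violation of Watson's theorem~\cite{watson} in the pion form factor. What we add is the optimal bound on an exclusive multi-hadron rate, its closed and limiting forms, and its use for $|V_{ub}|$.

Section~\ref{sec:gamma} expresses the decay width through spectral densities. The bounds are derived in Sec.~\ref{sec:bounds}. In Sec.~\ref{sec:res} we estimate their size and compare them with earlier treatments. Appendix~\ref{app:ha} contains the helicity algebra, and Appendix~\ref{app:opt} the proofs of optimality and convergence.

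\section{$\Gamma[\bar B^0\to\pi^+\pi^0\,l^-\bar\nu_l]$ decay width}
\label{sec:gamma}

We take massless leptons and exact isospin symmetry, and we omit radiative corrections. The $B$ meson is at rest and the final hadrons carry the momentum $p=(E,0,0,k)$, so that
\begin{equation}
s=E^2-k^2,\qquad q^2=(m_B-E)^2-k^2,\qquad ds\,dq^2=4m_Bk\,dk\,dE .
\end{equation}
With the currents $j^\mu=\bar u\gamma^\mu d$ and $J^\mu=\bar u\gamma^\mu(1-\gamma_5)b$, both at the origin, we define for each helicity $\lambda=\pm,0$ the states
\begin{align}
\psi_\pm&=\tfrac1{\sqrt2}(j^1\pm ij^2)|0\rangle, & \psi_0&=j^3|0\rangle,\nonumber\\
\tilde\chi_\pm&=\tfrac1{\sqrt2}(J^1\pm iJ^2)|\bar B^0\rangle, &
\tilde\chi_0&=\big[kJ^0+(m_B-H)J^3\big]|\bar B^0\rangle ,
\end{align}
where $H$ is the QCD Hamiltonian. At fixed $p$ we use the positive semidefinite product\footnote{States with a $b\bar b$ pair are ignored throughout, together with the vacuum term that they give in the four-point function. They are absent in heavy-quark effective theories. In full QCD they start above 9~GeV, and at Euclidean times $t\ge1$~fm their weight relative to a $\rho$ with $k\le1$~GeV is below $10^{-17}$.}
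\begin{equation}
(a,b)=\sum_X(2\pi)^3\delta^{(4)}(p-p_X)\langle a|X\rangle\langle X|b\rangle ,\qquad \|a\|^2=(a,a).
\end{equation}
Let $\Pi$ project on the outgoing $\pi^+\pi^0$ states, with all partial waves included.

The states above have isospin one, so $G$ parity satisfies $G^2=1$ on them. The pion pair and $\psi_\lambda$ are $G$-even, but $\tilde\chi_\lambda$ has both parities. We keep its even part,
\begin{equation}
\chi_\lambda=\tfrac12(1+G)\tilde\chi_\lambda .
\end{equation}
This leaves $\Pi\tilde\chi_\lambda$ and $(\psi_\lambda,\tilde\chi_\lambda)$ unchanged, and it removes the $\pi$, $3\pi$ and $\eta\pi$ states. The lightest channel that competes with $\pi\pi$ is then $4\pi$.

As shown in Appendix~\ref{app:ha}, the differential width is
\begin{equation}
\frac{d\Gamma}{dk\,dE}=|V_{ub}|^2\sum_\lambda g_\lambda\,\|\Pi\chi_\lambda\|^2,\qquad
g_0=\frac{G_F^2k^2}{24\pi^3m_B},\qquad g_\pm=q^2g_0 .
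\label{eq:width}
\end{equation}
The convolution of Ref.~\cite{ahn} is the model
\begin{equation}
\|\Pi\chi_\pm\|^2=\delta_\rho(s)\,{\cal H}_{\pm\pm},\qquad
\|\Pi\chi_0\|^2=q^2\,\delta_\rho(s)\,{\cal H}_{00},
\label{eq:model}
\end{equation}
where $\delta_\rho$ is a Breit-Wigner distribution and the ${\cal H}_{\lambda\lambda}$ are squared $B\to\rho$ helicity amplitudes. We make no assumption of this kind.

An experiment counts events in some region of $(s,q^2)$, possibly with a weight $w(E,k)\ge0$. We set $w=0$ outside that region. The measured quantity is
\begin{equation}
\Gamma[w]=|V_{ub}|^2\sum_\lambda\int dk\,I_\lambda(k),\qquad
I_\lambda(k)=\int dE\,\phi_\lambda\,\|\Pi\chi_\lambda\|^2,\qquad \phi_\lambda=w\,g_\lambda .
\label{eq:I}
\end{equation}
We take $\phi_\lambda$ bounded and piecewise continuous in $E$. The weight may also depend on $\lambda$, since the lepton angle separates the helicities. Our task is to bound $I_\lambda(k)$. From here on $\lambda$ and $k$ are fixed and are not shown.

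\section{Bounding procedure}
\label{sec:bounds}

\subsection{Experimental and theoretical input}

There are three spectral densities,
\begin{equation}
\sigma_2=(\psi,\psi),\qquad \sigma_3=(\psi,\chi),\qquad \sigma_4=(\chi,\chi).
\end{equation}
The mixed density $\sigma_3$ is real by time-reversal invariance (Appendix~\ref{app:ha}).

The experimental input is $\sigma_2$, split into its two-pion and inelastic parts,
\begin{equation}
\sigma_\pi=\|\Pi\psi\|^2=\kappa\,\varrho_\pi(s),\qquad
\sigma_{\rm in}=\|(1-\Pi)\psi\|^2=\kappa\,\varrho_{\rm in}(s).
\end{equation}
Here $\kappa=s$ for $\lambda=\pm$ and $\kappa=E^2$ for $\lambda=0$, and
\begin{equation}
\varrho_\pi(s)=\frac{1}{24\pi^2}\Big(1-\frac{4m_\pi^2}{s}\Big)^{3/2}|F_\pi(s)|^2 .
\end{equation}
Both $\varrho_\pi$ and $\varrho_{\rm in}$ are measured in $\tau$ decays~\cite{aleph} and in $e^+e^-$ annihilation.

The theoretical input consists of the Laplace transforms
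\begin{equation}
C_n(t)=\int dE\,e^{-Et}\sigma_n(E),\qquad t>0,
\end{equation}
for $n=3,4$. They are combinations of the Euclidean correlators
\begin{align}
C_3^{\mu\nu}(t)&=\int d^3x\,e^{-ikx^3}\langle0|j^{\mu\dagger}(t,\vec x)J^\nu(0)|\bar B^0\rangle,\nonumber\\
C_4^{\mu\nu}(t)&=\tfrac12e^{-m_Bt}\int d^3x\,e^{-ikx^3}\langle\bar B^0|J^{\mu\dagger}(t,\vec x)
\Big[J^\nu(0)|\bar B^0\rangle+J_G^\nu(0)|B_G\rangle\Big].
\label{eq:corr}
\end{align}
In the last term $|B_G\rangle=G|\bar B^0\rangle$ is a $B^+$ meson, and $J_G=GJG^{-1}$ is a local current with flavor content $\bar b\,d$. The $G$-parity projection therefore costs one more quark-line contraction. The only external hadrons in Eq.~(\ref{eq:corr}) are stable $B$ mesons. Correlators of the first type are already computed for radiative leptonic decays~\cite{frezzotti}, and the first term of the second for inclusive decays~\cite{gh}. We understand them in the continuum and in infinite volume, with both limits taken at fixed $t$.

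\subsection{Definition of the bounds}

Suppose that $C_4$ is known at the times $t_i$ and $C_3$ at the times $t'_j$. Choose real combinations
\begin{equation}
M(E)=\sum_iM_i\,e^{-Et_i},\qquad L(E)=\sum_jL_j\,e^{-Et'_j},
\end{equation}
and define
\begin{equation}
B_\pm=\sum_iM_iC_4(t_i)-2\sum_jL_jC_3(t'_j)
+\int dE\,L^2\Big(\frac{\sigma_\pi}{M\mp\phi}+\frac{\sigma_{\rm in}}{M}\Big).
\label{eq:B}
\end{equation}
For $B_+$ we require $M>\phi$ at all energies above threshold, and for $B_-$ we require $M>0$. The functions $M$ and $L$ are chosen independently in the two cases. Then
\begin{equation}
-B_-\le I\le B_+ .
\label{eq:main}
\end{equation}

To prove this, write $B_\pm=\int dE\,b_\pm$ with
\begin{equation}
b_\pm=M\sigma_4-2L\sigma_3+L^2\Big(\frac{\sigma_\pi}{M\mp\phi}+\frac{\sigma_{\rm in}}{M}\Big).
\label{eq:b}
\end{equation}
Since $\Pi$ is an orthogonal projector, expanding the squares gives, at each energy,
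\begin{equation}
b_\pm\mp\phi\,\|\Pi\chi\|^2=(M\mp\phi)\Big\|\Pi\Big(\chi-\frac{L\,\psi}{M\mp\phi}\Big)\Big\|^2
+M\,\Big\|(1-\Pi)\Big(\chi-\frac{L\,\psi}{M}\Big)\Big\|^2 .
\end{equation}
The right-hand side is non-negative, and integration over $E$ yields Eq.~(\ref{eq:main}).

Together with Eq.~(\ref{eq:I}), this gives
\begin{equation}
\frac{\Gamma[w]}{\sum_\lambda\int dk\,B_+}\le|V_{ub}|^2\le\frac{\Gamma[w]}{\sum_\lambda\int dk\,(-B_-)},
\label{eq:vub}
\end{equation}
where the upper limit applies when its denominator is positive. For $w=1$ inside a window, the only $B$-decay measurement needed is the number of $\pi^+\pi^0l^-\bar\nu_l$ events in that window. No separation of a $\rho$ signal from nonresonant pairs is made.

For fixed $M$ and $L$ the bounds are linear in all the inputs, so errors propagate directly. The densities $\sigma_\pi$ and $\sigma_{\rm in}$ have positive coefficients, and upper limits on them are enough.

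The bounds are optimal. We show in Appendix~\ref{app:opt} that the best choices of $M$ and $L$ give exactly the smallest and largest values of $I$ that are compatible with positivity and with the input.

\subsection{One Euclidean time}

The optimization can be done in closed form for $\phi=e^{-Et}\theta_W(E)$, where $\theta_W$ equals one in an energy window $W$ of the physical region and zero outside. This corresponds to weighting each event with $e^{-Et}/g_\lambda$. We define two angles in $[0,\pi/2]$ by
\begin{equation}
\cos^2\alpha=\frac{1}{C_2(t)}\int_WdE\,e^{-Et}\sigma_\pi,\qquad
\cos^2\beta=\frac{C_3(t)^2}{C_2(t)\,C_4(t)} .
\label{eq:angles}
\end{equation}
Thus $\sin^2\alpha$ is the fraction of the vector correlator that does not come from pion pairs in $W$. The angle $\beta$ measures how far the state made by the $B$ decay is from the one made by the vector current.

Take $M=\mu\,e^{-Et}$ and $L=\ell\,e^{-Et}$. Then
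\begin{equation}
B_\pm=\mu C_4-2\ell\,C_3+\ell^2C_2\,\frac{\mu\mp\sin^2\alpha}{\mu(\mu\mp1)} .
\end{equation}
Minimizing over $\ell$ and setting $n=\mu\mp\sin^2\alpha$, we obtain
\begin{equation}
\frac{B_\pm}{C_4}=n\sin^2\beta+\frac{\sin^2\alpha\cos^2\alpha\cos^2\beta}{n}
\pm\big(\sin^2\alpha\sin^2\beta+\cos^2\alpha\cos^2\beta\big).
\label{eq:n}
\end{equation}
The conditions on $M$ become $n>\cos^2\alpha$ for the upper sign and $n>\sin^2\alpha$ for the lower one.

The unconstrained minimum lies at $n=\sin\alpha\cos\alpha\cot\beta$ and equals $\pm\cos^2(\alpha\mp\beta)$. This point is allowed if $\beta<\alpha$ for the upper sign, and if $\alpha+\beta<\pi/2$ for the lower one. Otherwise the infimum is at the end point, where Eq.~(\ref{eq:n}) equals 1 and 0 respectively. Hence
\begin{equation}
c_-\,C_4\le I\le c_+\,C_4,\qquad
c_-=\cos^2\!\big[\min(\alpha+\beta,\tfrac\pi2)\big],\qquad
c_+=\cos^2\!\big[\max(\alpha-\beta,0)\big].
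\label{eq:angle}
\end{equation}

For a stable $\rho$ dominating the correlators, one would use $I_0=C_3^2/C_2=C_4\cos^2\beta$. Let $|V_{ub}|_0$ be the value that this formula extracts from the weighted rate. For $\alpha+\beta<\pi/2$, Eq.~(\ref{eq:angle}) reads
\begin{equation}
\frac{\cos\beta}{\cos[\max(\alpha-\beta,0)]}\le\frac{|V_{ub}|}{|V_{ub}|_0}\le\frac{\cos\beta}{\cos(\alpha+\beta)} .
\label{eq:ratio}
\end{equation}
Neither limit has a term linear in the angles, and the $\rho$ width does not appear. When $\alpha=\beta=0$ the stable-particle formula is exact, however broad the resonance is.

Part of $\beta$ comes from the smooth variation of $\sigma_3/\sigma_2$ across the peak. It can be reduced by taking $L=\ell\,h\,e^{-Et}$, with $h$ a real polynomial in $e^{-aE}$ and $a$ a time step. The derivation is unchanged. One inserts $h$ in the integral for $C_3$, and $h^2$ in the integrals over $\sigma_2$ and $\sigma_\pi$. The four-point function is still needed at one time only.

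\subsection{Many Euclidean times}

Now let $\phi$ be general, and let both correlators be known at the times $t,t+a,\ldots,t+Na$. The optimal intervals shrink as $N$ grows. We prove in Appendix~\ref{app:opt} that their limit is
\begin{equation}
\int dE\,\phi\,\sigma_4\,c_-(E)\le I\le\int dE\,\phi\,\sigma_4\,c_+(E).
\label{eq:limit}
\end{equation}
Here $c_\pm(E)$ are given by Eq.~(\ref{eq:angle}) with the local angles
\begin{equation}
\cos^2\alpha(E)=\frac{\sigma_\pi}{\sigma_2},\qquad \cos^2\beta(E)=\frac{\sigma_3^2}{\sigma_2\sigma_4}.
\label{eq:local}
\end{equation}
Heavier states such as the $b_1$ and the $\rho(1450)$ affect the limit only through their tails inside the measured window.

The width of this interval has a simple bound. Let $\Pi_1$ project on the $P$-wave pion pair, which is a single state for given $p$ and $\lambda$. The vector current creates no other partial wave, so $\Pi_1\psi=\Pi\psi$ and
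\begin{equation}
|(\psi,\Pi_1\chi)|=\sqrt{\sigma_\pi}\,\|\Pi_1\chi\| .
\label{eq:rank}
\end{equation}
Define $\vartheta(E)$ by $\|\Pi_1\chi\|^2=\sigma_4\cos^2\vartheta$. The Schwarz inequality for the remaining states gives $|\sigma_3|\ge\sqrt{\sigma_2\sigma_4}\cos(\alpha+\vartheta)$, that is, $\beta\le\alpha+\vartheta$. Therefore
\begin{equation}
c_+(E)-c_-(E)\le(\alpha+\beta)^2\le(2\alpha+\vartheta)^2 .
\label{eq:gap}
\end{equation}
Below 0.8~GeV, $\alpha$ and $\vartheta$ come only from four-pion states and from pion pairs in $F$ and higher waves.

\subsection{The measured spectrum in place of the four-point function}
\label{sec:data}

Four-point functions are costly at long times. Their role can be taken over by the measured $P$-wave spectrum of one helicity,
\begin{equation}
\gamma(E)=|V_{ub}|^2g\,\|\Pi_1\chi\|^2 .
\end{equation}
This requires one condition: $\sigma_3$ must have a fixed sign $\eta$ in the window $W$.

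The condition is mild. By Eq.~(\ref{eq:rank}), $\sigma_3$ can vanish only where $\alpha+\vartheta\ge\pi/2$. At such a point the other $B$ decay channels would exceed the $P$ wave by at least the factor $\sigma_\pi/\sigma_{\rm in}$. If this happens nowhere in the interval $W$, a continuous $\sigma_3$ keeps its sign.

Put $\bar\sigma_2=\sigma_2-\theta_W\sigma_\pi$ and $\bar\sigma_4=\sigma_4-\theta_W\|\Pi_1\chi\|^2$. The Schwarz inequality gives
\begin{equation}
|\sigma_3-\theta_W(\psi,\Pi_1\chi)|\le\sqrt{\bar\sigma_2\bar\sigma_4}.
\end{equation}
Inside $W$ we have $\eta\sigma_3=|\sigma_3|$. The triangle inequality and Eq.~(\ref{eq:rank}) then give, at all energies,
\begin{equation}
\Big|\eta\,\sigma_3-\frac{\theta_W}{|V_{ub}|}\sqrt{\frac{\sigma_\pi\gamma}{g}}\,\Big|\le\sqrt{\bar\sigma_2\bar\sigma_4}.
\label{eq:point}
\end{equation}
Below the four-pion threshold the right-hand side vanishes inside $W$, in agreement with Watson's theorem.

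We multiply by $e^{-Et}$ and split the energy integral at some $E_*<m_B-k$ above $W$. Applying the Schwarz inequality to each part, we find
\begin{equation}
\frac{X-\Delta}{|C_3(t)|+\delta}\le|V_{ub}|\le\frac{X+\Delta}{|C_3(t)|-\delta},
\label{eq:geo}
\end{equation}
provided that $\delta<|C_3(t)|$. For any $0<t_0<2t$, the three quantities are
\begin{gather}
X=\int_WdE\,e^{-Et}\sqrt{\frac{\sigma_\pi\gamma}{g}},\qquad
\Delta^2=\frac{d\bar\Gamma}{dk}\int^{E_*}\!dE\,e^{-2Et}\,\frac{\bar\sigma_2}{g},\nonumber\\
\delta^2=C_4(t_0)\int_{E_*}^\infty dE\,e^{-E(2t-t_0)}\sigma_2 .
\end{gather}
Here $d\bar\Gamma/dk$ is any upper limit on $|V_{ub}|^2\int^{E_*}dE\,g\,\bar\sigma_4$, the rate into the other channels. The inclusive charmless rate is one such limit. With $E_*\approx3$~GeV and a short $t_0$, the term $\delta$ is strongly suppressed, so an order-of-magnitude limit on $C_4(t_0)$ suffices.

The interval in Eq.~(\ref{eq:geo}) can be made to close. Let $E_2$ and $E_4$ be the two- and four-pion thresholds at momentum $k$, take $W=[E_2,E_4]$, and suppose that $\gamma>0$ in its interior. Then $\Delta$ and $\delta$ are $O(e^{-E_4t})$, while $X$ falls more slowly than $e^{-(E_2+\epsilon)t}$ for every $\epsilon>0$. Consequently
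\begin{equation}
|V_{ub}|=\lim_{t\to\infty}\frac{X(t)}{|C_3(t)|}.
\end{equation}
In practice one would keep $t$ finite and include the $\rho$ peak in $W$.

\section{Results and discussion}
\label{sec:res}

The inequalities (\ref{eq:vub}) and (\ref{eq:ratio}) assume nothing about the resonance, and Eq.~(\ref{eq:geo}) assumes only the sign condition. We now estimate how narrow they will be. These estimates are not part of the derivation. In an application both angles are computed from the input.

The size of $\alpha$ at $k=0$ can be inferred from the Euclidean windows of the muon $g-2$, which are positive averages of $C_2(t)$. We use the results of Ref.~\cite{benton}, in units of $10^{-10}$, and take a wide $W$.

For the window from 0.4 to 1.0~fm, pion pairs give 144 out of an isovector total of 180. Thus $\sin^2\alpha\approx0.20$ at these times. The other $G$-even modes below 1.94~GeV, mostly four pions, give 24. For the window from 1.5 to 1.9~fm the isovector total is 85. The isovector $K\bar K$ term, whose threshold is close to that of $\omega\pi$, falls by a factor 0.052 between the two windows. Scaling the other inelastic modes by the same factor gives $\sin^2\alpha\approx0.015$, or $\alpha\approx0.12$, at $t\approx1.7$~fm.

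The gap between the $\rho$ and the inelastic states shrinks with momentum. A similar $\alpha$ needs times longer by a factor of about 1.1 at $k=0.5$~GeV and 1.4 at $k=1$~GeV. The range $k\le1$~GeV corresponds to $q^2\gtrsim15$~GeV$^2$ on the peak.

The relative half-width of the interval in Eq.~(\ref{eq:ratio}) is $\tan\alpha\tan\beta$ for $\beta\le\alpha$, and $\tan^2[(\alpha+\beta)/2]$ otherwise. Some values are listed in Table~\ref{tab:w}. The lightest $G$-even resonance above the $\rho$ is the $b_1(1235)$, whose relative weight at 1.7~fm is 0.02. If it is produced as often as the $\rho$, and the variation across the peak adds 0.01 as found below, then $\sin^2\beta\approx0.03$. The half-width is then about 2\%. It covers all finite-width, nonresonant and inelastic effects together.

\begin{table}[h]
\begin{tabular}{lccc}\hline\hline
$\sin^2\beta$ & \quad0.01\quad & \quad0.03\quad & \quad0.10\quad\\\hline
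Half-width of the $|V_{ub}|$ interval\quad & 1.2\% & 2.2\% & 5.0\%\\\hline\hline
\end{tabular}
\caption{Relative half-width that follows from Eq.~(\ref{eq:ratio}) for $\alpha=0.12$. Errors on the input are not included.}
\label{tab:w}
\end{table}

The limiting interval is narrower. The four-pion branching fraction of the $\rho$ is about $3\times10^{-5}$~\cite{pdg}, so $\alpha(E)\approx0.006$ on the peak. Suppose that 1\% of the $G$-even $B$ decays there were not $P$-wave pion pairs. Equation~(\ref{eq:gap}) would then give a half-width of about 0.3\% on $|V_{ub}|$.

We can also evaluate the correction within the model of Ref.~\cite{ahn}. Let the pion form factor have the same propagator as the decay amplitude, so that $\alpha=0$ for a wide window. The model has no other states, so $I=C_4$ and $|V_{ub}|/|V_{ub}|_0=\cos\beta$. For transverse helicity and $k\to0$,
\begin{equation}
\frac{\sigma_3}{\sigma_2}\propto(m_B+E)\,A_1\big((m_B-E)^2\big),
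\end{equation}
and $\tan\beta$ is the relative standard deviation of this function under the weight $e^{-Et}\sigma_2$. With the $A_1$ form factor fitted in that work, its logarithmic slope at the peak is $-0.7$~GeV$^{-1}$. An energy spread of the order of the $\rho$ width gives $\beta\approx0.1$. The finite width therefore lowers $|V_{ub}|$ by about 0.5\%.

The 8\% increase of Ref.~\cite{ahn} answers a different question. It compares $\delta_\rho(s)$ with $\delta(s-m_\rho^2)$ at fixed form factors. Multiplying $\delta_\rho$ by a constant $Z$ and the form factors by $Z^{-1/2}$ changes no observable in Eq.~(\ref{eq:model}). The size of that shift thus depends on which line shape is assumed to accompany form factors computed for a stable $\rho$. Our comparison holds the correlators fixed and has no such ambiguity. It was argued in Ref.~\cite{bsz} that the width largely drops out when the $\rho$ is treated consistently in theory and experiment. Equation~(\ref{eq:ratio}) is a quantitative statement of this kind.

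Compared with Refs.~\cite{ahn,ckv,cheng,pqcd}, we need no resonance model, distribution amplitude or quark-hadron duality. Compared with Ref.~\cite{hkt}, the normalization comes from QCD and there is no series to truncate. Compared with Ref.~\cite{leskovec}, we need no two-pion operators, finite-volume spectrum or fitted dependence on $s$. Four-pion states and higher partial waves are bounded here, whereas they are neglected there. The finite-volume method, for its part, gives the amplitude itself and its residue at the pole, which our bounds do not.

We have not produced a new value of $|V_{ub}|$. To our knowledge the correlators in Eq.~(\ref{eq:corr}) have not been computed in the form required. Their statistical and systematic errors, as well as isospin-breaking and radiative corrections, will add to the widths estimated above. Once they are available, the result will hold at the physical pion mass with a bounded error from the treatment of the $\rho$. The same inequalities apply to $D^0\to\pi^-\pi^0l^+\nu_l$, where the known value of $|V_{cd}|$ offers a test.

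\appendix
\section{Helicity amplitudes}
\label{app:ha}

For massless leptons, the lepton tensor integrated over the two-body phase space is $(q_\mu q_\nu-q^2g_{\mu\nu})/3\pi$. With $h^\mu=\langle X|J^\mu|\bar B^0\rangle$,
\begin{equation}
d\Gamma=\frac{G_F^2|V_{ub}|^2}{4m_B}\,\frac{d^4p}{(2\pi)^3}\,\frac{q_\mu q_\nu-q^2g_{\mu\nu}}{3\pi}
\sum_X(2\pi)^3\delta^{(4)}(p-p_X)\,h^{\mu*}h^\nu .
\end{equation}
Since $q=(m_B-E,0,0,-k)$,
\begin{equation}
(q_\mu q_\nu-q^2g_{\mu\nu})h^{\mu*}h^\nu=q^2\big(|h^1|^2+|h^2|^2\big)+\big|kh^0+(m_B-E)h^3\big|^2 .
\end{equation}
Setting $d^4p=4\pi k^2dk\,dE$ and restricting $X$ to pion pairs gives Eq.~(\ref{eq:width}).

Let $x$ be the cosine of the lepton helicity angle. The normalized distributions are $\frac34(1-x^2)$ for $\lambda=0$, and $\frac38(1\pm x)^2$ for the two transverse helicities. The event weights $2-5x^2$ and $\frac12(5x^2-1)\pm x$ select them in that order.

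The vector current is conserved, so its spectral tensor is $(p^\mu p^\nu-s\,g^{\mu\nu})\varrho(s)$ in each channel. The transverse and $33$ components give the values of $\kappa$ quoted in the text.

Inserting a complete set of states in Eq.~(\ref{eq:corr}) produces the factor $e^{-Et}$ at momentum $k$. The transverse $C_n$ are the corresponding circular components. For $\lambda=0$ the operator $H$ acts as $-\partial_t$, so that
\begin{align}
C_3&=kC_3^{30}+(m_B+\partial_t)C_3^{33},\nonumber\\
C_4&=k^2C_4^{00}+k(m_B+\partial_t)\big(C_4^{03}+C_4^{30}\big)+(m_B+\partial_t)^2C_4^{33}.
\end{align}

To see that $\sigma_3$ is real, let $\Theta$ be time reversal followed by a rotation by $\pi$ about the 2 axis. It is antiunitary and leaves $p$ unchanged. With the usual quark phases it preserves the components $0$, $1$ and $3$ of both currents and reverses component $2$. Hence it preserves $j^1\pm ij^2$ and $J^1\pm iJ^2$. Choosing the phase of the $B$ state so that $\Theta|\bar B^0\rangle=|\bar B^0\rangle$, both $\psi_\lambda$ and $\tilde\chi_\lambda$ are invariant. Their product therefore equals its complex conjugate.

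\section{Optimality and convergence}
\label{app:opt}

\subsection{Optimality}

Keep $\sigma_\pi$ and $\sigma_{\rm in}$ fixed. A spectrum is described by the four functions
\begin{equation}
y_\pi=\|\Pi\chi\|^2,\quad y_{\rm in}=\|(1-\Pi)\chi\|^2,\quad
z_\pi={\rm Re}\,(\psi,\Pi\chi),\quad z_{\rm in}={\rm Re}\,(\psi,(1-\Pi)\chi),
\end{equation}
with $\sigma_4=y_\pi+y_{\rm in}$ and $\sigma_3=z_\pi+z_{\rm in}$. Positivity in each channel means
\begin{equation}
y_c\ge0,\qquad z_c^2\le\sigma_c\,y_c,\qquad c=\pi,\ {\rm in}.
\label{eq:adm}
\end{equation}
We call a spectrum admissible if it obeys Eq.~(\ref{eq:adm}) and its Laplace transforms exist for $t>0$. Optimality refers to this class. Further information, such as analyticity in $s$, could narrow the bounds.

The admissible spectra form a convex set. On this set $I=\int dE\,\phi\,y_\pi$ is linear, and so is the finite data vector $d=(C_4(t_i),C_3(t'_j))$. Let $f_\pm(d)$ be the supremum of $\pm I$ over admissible spectra with data $d$. It is concave. It is also finite, because $\phi$ is bounded by a multiple of $e^{-Et_1}$.

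We assume that $d$ is an interior point of the set of attainable data. This holds whenever $z_\pi^2<\sigma_\pi y_\pi$ on a set of nonzero measure, for instance because of an $F$ wave. Indeed, $y_\pi$ and $z_\pi$ can then be varied independently on a subset of nonzero measure, where the exponentials are linearly independent.

A finite concave function has a supporting plane at every interior point. Thus there are coefficients $M_i$ and $L_j$ such that every admissible spectrum, with any data $d'$, obeys
\begin{equation}
\pm I\le f_\pm(d)+\sum_iM_i\big[C_4'(t_i)-C_4(t_i)\big]-2\sum_jL_j\big[C_3'(t'_j)-C_3(t'_j)\big].
\end{equation}
Rearranging and taking the supremum over all admissible spectra,
\begin{equation}
f_\pm(d)\ge\sum_iM_iC_4(t_i)-2\sum_jL_jC_3(t'_j)
+\sup\int dE\,\big[2L(z_\pi+z_{\rm in})-(M\mp\phi)y_\pi-My_{\rm in}\big].
\label{eq:sup}
\end{equation}
The supremum can be taken at each energy separately, since the maximizing functions can be truncated to bounded ones of bounded support. It is finite only if $M\mp\phi\ge0$ and $M\ge0$ almost everywhere. In that case it equals the integral in Eq.~(\ref{eq:B}), with $0/0$ read as $0$.

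Equation~(\ref{eq:sup}) therefore says that $f_\pm(d)\ge B_\pm$ for this pair $M,L$. Adding $\epsilon\,e^{-Et_1}$ to $M$ makes the conditions strict and increases $B_\pm$ by at most $\epsilon\,C_4(t_1)$. Conversely, Eq.~(\ref{eq:adm}) implies $\pm\phi\,y_\pi\le b_\pm$, so $f_\pm(d)\le B_\pm$ for every allowed pair. We conclude that
\begin{equation}
\inf_{M,L}B_\pm=f_\pm(d).
\end{equation}
By convexity, every value of $I$ strictly between the two limits is attained.

\subsection{Convergence}

At a fixed energy with $\phi>0$, put $M=\mu\phi$ and $L=\ell\phi$ in Eq.~(\ref{eq:b}). The algebra leading to Eq.~(\ref{eq:angle}) applies with the local angles of Eq.~(\ref{eq:local}), and gives
\begin{equation}
\inf_{M,L}b_\pm=\pm\phi\,\sigma_4\,c_\pm(E).
\label{eq:inf}
\end{equation}
This also holds where $\phi=0$, as one sees by taking $L=0$ and $M\to0$. No choice of $M$ and $L$ can therefore improve on Eq.~(\ref{eq:limit}). It remains to show that this limit is approached.

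Let $\xi=e^{-aE}\in[0,1]$. Write $M=e^{-Et}(m_0+m)$ and $L=e^{-Et}\ell$, where $m_0=e^{Et}\phi$ for the upper sign and $m_0=0$ for the lower one. The condition on $M$ is then $m>0$. We proceed in three steps.

First, enumerate the rational pairs $(m,\ell)$ with $m>0$, and at each energy take the best of the first $r$ pairs. Since $b_\pm$ is continuous in $(m,\ell)$, the result decreases to Eq.~(\ref{eq:inf}) as $r\to\infty$. It is bounded above by the integrable function given by the first pair, and below by $-\phi\sigma_4$. By monotone convergence, the limit in Eq.~(\ref{eq:limit}) is approached by measurable functions $m(\xi)$ and $\ell(\xi)$ that take finitely many values. For each of them, $m\ge\epsilon$ for some $\epsilon>0$.

Second, such functions are almost-everywhere limits of uniformly bounded continuous functions $m_r\ge\epsilon$ and $\ell_r$. Since $m_0$ is bounded and piecewise continuous, it is the almost-everywhere limit of uniformly bounded continuous functions $m_{0,r}\ge m_0$.

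Third, by the Weierstrass theorem, $m_{0,r}+m_r$ and $\ell_r$ can be replaced by polynomials in $\xi$ with a uniform error below $\min(\epsilon/2,1/r)$. The resulting $M$ and $L$ involve only the times $t,t+a,\ldots,t+Na$ for some $N$, and they obey the condition on $M$ with margin $\frac\epsilon2e^{-Et}$. Their $|b_\pm|$ is bounded by a fixed multiple of $e^{-Et}(\sigma_2+\sigma_4)$, which is integrable. Dominated convergence completes the proof of Eq.~(\ref{eq:limit}).

\end{document}
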